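\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\PSA}{\mathrm{PSAut}}
\newcommand{\PSO}{\mathrm{PSOut}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}

\numberwithin{equation}{section}

\begin{document}

\title{Trees, zero sums, and the BNSR-invariants of the McCool groups}
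\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 57M07, 20F28}
\keywords{BNSR-invariant, McCool group, finiteness properties, resonance, shellability}

\begin{abstract}
Call the least $m$ for which a character lies outside the BNSR-invariant $\Sigma^m$ its \emph{depth}. Ershov and Zaremsky found the depth of a generic character of a McCool group. We prove two combinatorial bounds that apply to every character: an upper bound in terms of spanning trees and a lower bound in terms of zero-sum partitions. The bounds meet on families of non-generic characters of every depth. This shows that Orlandi-Korner's description of $\Sigma^1$ by forgetful maps does not extend to any non-empty $\Sigma^m$ with $m\ge2$: each of these invariants misses further $m$-spheres, which come from Lagrange interpolation. It also shows that computing the finiteness length of the kernel of a map from a McCool group to $\Z$ is NP-hard.
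\end{abstract}

\maketitle

\section{Introduction}

The BNSR-invariants $\Sigma^1(G)\supseteq\Sigma^2(G)\supseteq\cdots$ of a group $G$ of type $\F_\infty$ are open subsets of its character sphere \cite{BNS87,BR88,Ren88}. They govern the finiteness properties of the subgroups between $[G,G]$ and $G$. Knowing all of them amounts to knowing the \emph{depth}
\[
d(\chi)=\inf\{m\mid[\chi]\notin\Sigma^m(G)\}
\]
of every non-zero character $\chi\colon G\to\R$.

We study this function for the \emph{McCool groups}. These are the group $\PSA_n$ of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ preserving the conjugacy class of every $x_i$, and its image $\PSO_n$ in $\mathrm{Out}(F_n)$. Orlandi-Korner \cite{OK00} listed the characters of $\PSA_n$ of depth $1$, and Zaremsky \cite{Zar18} showed that the positive characters have depth $n-1$. Ershov and Zaremsky \cite{EZ25} proved that the largest depth is $n-1$ for $\PSA_n$ and $n-2$ for $\PSO_n$, and that generic characters attain it. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM26} have since extended the resulting ``dense or empty'' dichotomy to many other groups. Our subject is the non-generic characters, about which several questions are raised in \cite[Section~5]{EZ25}.

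To treat both kinds of McCool group at once, we write characters as matrices. Let $\alpha_{ij}$ be the automorphism that conjugates $x_i$ by $x_j$ and fixes the other basis elements. The \emph{index set} of $G$ is
\[
N=[n]=\{1,\dots,n\}\ \text{ if }G=\PSO_n,\qquad N=[n]\cup\{0\}\ \text{ if }G=\PSA_n,
\]
and we assume $|N|\ge3$. For a character $\chi$ put $\chi_{ij}=\chi(\alpha_{ij})$ and $\chi_{jj}=0$. If $0\in N$, also put $\chi_{i0}=0$ and $\chi_{0j}=-\sum_{i\in[n]}\chi_{ij}$. This identifies $V=\Hom(G,\R)$ with the space of real $N\times N$ matrices whose diagonal, column sums and column $0$ (if present) vanish. For $B\subseteq N\setminus\{j\}$ write
\[
\chi(B,j)=\sum_{i\in B}\chi_{ij}.
\]
Let $V_j\le V$ consist of the matrices supported in column $j$. A subspace $W\le V$ is \emph{graded} if it is the sum of the spaces $W\cap V_j$.

\begin{definition}[Rank, cyclic]\label{def:rank}
A \emph{tree on $N$} is a tree $T$ with vertex set $N$ in which $0$, if present, is a leaf. Its \emph{branches at $j$} are the vertex sets of the components of $T-j$. For a graded subspace $W$, let $r_T(W)$ be the rank of the linear map sending $\chi\in W$ to the list of all $\chi(B,j)$, where $j\in N$ and $B$ is a branch at $j$. The \emph{rank} of $W$ is $r(W)=\max_Tr_T(W)$. We call $W$ \emph{cyclic} if every graded hyperplane of $W$ has rank $r(W)$.
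\end{definition}

\begin{definition}[Zero-sum partition]
A partition of $N\setminus\{j\}$ is \emph{zero-sum} for $\chi$ if $\chi(B,j)=0$ for each of its blocks $B$. Let $b_j(\chi)$ be the largest number of blocks in such a partition.
\end{definition}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a McCool group with index set $N$, and let $\chi$ be a non-zero character of $G$. The following hold:
\begin{itemize}
\item[(a)] $d(\chi)\le r(W)$ for every cyclic subspace $W$ containing $\chi$.
\item[(b)] $d(\chi)\ge|N|-1-b_j(\chi)$ for every $j\in N$.
\end{itemize}
\end{theorem}

\begin{remark}~
\begin{itemize}
\item[(i)] The main theorem of \cite{EZ25} is the extreme case. The space $V$ is cyclic of rank $|N|-2$, so $\Sigma^{|N|-2}(G)$ is empty by (a). By (b), $[\chi]\in\Sigma^{|N|-3}(G)$ as soon as $b_j(\chi)=1$ for \emph{one} $j$. The argument in \cite{EZ25} needs this for every $j\in[n]$.
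\item[(ii)] In (a) we show that $[\chi]$ lies outside even the homological invariant $\Sigma^{r(W)}(G;\Z)$. The depths computed below are therefore the same in the homological setting.
\end{itemize}
\end{remark}

The obvious characters of small depth come from forgetting basis elements. For $S\subseteq N$ with $|S|\ge3$, let $V_S$ be the space of characters supported in $S\times S$. These are the pullbacks of characters of a McCool group with index set $S$. Put
\[
c(\chi)=\min\Big\{\sum_k(|S_k|-2)\ \Big|\ \chi\in\sum_kV_{S_k}\Big\}.
\]
Theorem~\ref{thm:main}(a) implies that $d(\chi)\le c(\chi)$. In this language, Orlandi-Korner's theorem says that $d(\chi)=1$ exactly when $c(\chi)=1$, and \cite{EZ25} gives $d(\chi)=c(\chi)$ for generic $\chi$. One might hope that $d=c$ always. The next theorem shows that this fails in every intermediate degree, and can fail by a factor of almost $2$.

\begin{theorem}\label{thm:interpolation}
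Let $m\ge1$, let $I,J\subseteq N$ be disjoint with $|J|=m+1$ and $0\notin J$, and let $(\mu_i)_{i\in I}$ be positive integers with sum $m$. For $j\in J$, let $\lambda^j\in V_j$ have entry $\mu_i$ in row $i\in I$, entry $-1$ in the rows of $J\setminus\{j\}$, and no other non-zero entries. For $\chi=\sum_{j\in J}t_j\lambda^j\ne0$, the following hold:
\begin{itemize}
\item[(a)] $d(\chi)=m$.
\item[(b)] If every $t_j$ is non-zero, then $c(\chi)=m+|I|-1$.
\end{itemize}
Hence, for each $2\le m\le|N|-3$, the complement of $\Sigma^m(G)$ contains an $m$-sphere on a dense subset of which $c(\chi)>m$.
\end{theorem}

For instance, take all $\mu_i$ equal to $1$. The characters $\lambda^j$ define a map $\PSO_{2m+1}\to\Z^{m+1}$ whose kernel is of type $\F_{m-1}$ but not $\FP_m$. For a generic character factoring through this map, forgetful maps give no obstruction below degree $2m-1$.

We also determine all the invariants on each column. Already here the answer is computationally hard.

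\begin{theorem}\label{thm:column}
The following hold:
\begin{itemize}
\item[(a)] If $0\ne\chi\in V_j$, then $d(\chi)=|N|-1-b_j(\chi)$.
\item[(b)] Given $n$, $m$ and $\chi\colon\PSO_n\to\Z$, it is coNP-hard to decide whether $\ker\chi$ is of type $\F_m$, even if all integers are written in unary. The same is true for $\PSA_n$.
\end{itemize}
\end{theorem}

We do not obtain a formula for the depth of every character, since the two bounds of Theorem~\ref{thm:main} need not meet. See Question~\ref{q:lefschetz} for a possible improvement of the lower bound.

\medskip

To prove Theorem~\ref{thm:main}(a) we produce classes in twisted cohomology. That such classes obstruct membership in BNSR-invariants is a principle developed by Papadima and Suciu \cite{PS10}, and for $\PSA_n$ the resonance in degree $1$ was computed by Cohen \cite{Coh09}. We use the cohomology ring found by Jensen, McCammond and Meier \cite{JMM06}, map it to logarithmic forms on a configuration space, and evaluate at a zero of a $1$-form. The link between vanishing products of logarithmic forms and their zeros comes from the work of Cohen, Denham, Falk and Varchenko on hyperplane arrangements \cite{CDFV12}. Our rank is the analog of their rank of a singular subspace.

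For Theorem~\ref{thm:main}(b) we replace the McCullough--Miller space, used in \cite{EZ25}, by a poset of splittings of $F_n$ over the single subgroup $\langle x_j\rangle$. As in \cite{BMMM01,EZ25}, connectivity comes from a recursive atom ordering, which in our case is provided by Nielsen reduction. The related poset of all free product decompositions of $F_n$ is known to be Cohen--Macaulay; see Piterman and Welker \cite{PW24}. The fact that one column suffices is parallel to the one-hyperplane vanishing theorem of Cohen, Dimca and Orlik \cite{CDO03}.

\medskip

Section~\ref{sec:prelims} collects the background. Section~\ref{sec:outside} proves part (a) of Theorem~\ref{thm:main}, and Section~\ref{sec:inside} proves part (b). In Section~\ref{sec:exact} we deduce Theorems~\ref{thm:interpolation} and~\ref{thm:column}.

\section{Preliminaries}\label{sec:prelims}

This section states the known results that we rely on, and reduces each half of Theorem~\ref{thm:main} to one kind of McCool group.

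\subsection{BNSR-invariants}

Let $G$ be a group of type $\F_\infty$. Definitions of the invariants can be found in \cite{BR88} and \cite[Section~2]{EZ25}. By convention $\Sigma^0(G)$ is the whole character sphere, and we always have $\Sigma^m(G)\subseteq\Sigma^m(G;\Z)$.

\begin{theorem}\cite{BR88,Ren88}\label{thm:finiteness}
Let $[G,G]\le K\le G$. Then $K$ is of type $\F_m$ if and only if $\Sigma^m(G)$ contains the class of every non-zero character vanishing on $K$. The same holds for type $\FP_m$ and $\Sigma^m(G;\Z)$.
\end{theorem}

We will use three criteria for membership.

\begin{theorem}\label{thm:criteria}
Let $\chi$ be a non-zero character of $G$. Each of the following implies $[\chi]\in\Sigma^m(G)$:
\begin{itemize}
\item[(a)] $\chi$ is non-zero on the center of $G$ \cite[Lemma~2.1]{MMV01}.
\item[(b)] $G$ acts cocompactly on an $(m-1)$-connected complex, and for each cell $\sigma$ of dimension $p\le m$, the restriction of $\chi$ to the stabilizer $G_\sigma$ is non-zero and its class lies in $\Sigma^{m-p}(G_\sigma)$ \cite[Theorem~3.2]{MMV98}.
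\item[(c)] There is a split epimorphism $\rho\colon G'\to G$, with $G'$ of type $\F_\infty$, such that $[\chi\circ\rho]\in\Sigma^m(G')$ \cite[Corollary~2.8]{Mei97}.
\end{itemize}
\end{theorem}

For non-membership, let $\CC_\chi$ denote $\CC$ with $g\in G$ acting as multiplication by $e^{\chi(g)}$. The next lemma is a form of the bound in \cite{PS10}.

\begin{lemma}\label{lem:vanishing}
If $[\chi]\in\Sigma^m(G;\Z)$, then there is $s\in\R$ such that $H^k(G;\CC_{s\chi})=0$ for all $k\le m$.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.1]{BR88}, there are a free resolution $P$ of $\Z$, finitely generated in degrees at most $m$, and a chain endomorphism $\varphi$ of $P$ lifting the identity, which strictly raises the $\chi$-valuation in these degrees. After passing to a power, the matrices of $\varphi$ in degrees at most $m$ involve only group elements $g$ with $\chi(g)>0$. For $k\le m$, the endomorphism of the finite-dimensional space $\Hom_G(P_k,\CC_{s\chi})$ induced by $\varphi$ then tends to $0$ as $s\to-\infty$. So eventually it does not have $1$ as an eigenvalue. Since it induces the identity on $H^k(G;\CC_{s\chi})$, this group vanishes.
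\end{proof}

\subsection{McCool groups}

The $\alpha_{ij}$ generate $\PSA_n$ and map to a basis of its free abelian abelianization \cite{McC86}. For $B\subseteq[n]\setminus\{j\}$, the \emph{Whitehead element} $\alpha_{B,j}$ is the product of the commuting elements $\alpha_{ij}$ with $i\in B$. Thus $\chi(\alpha_{B,j})=\chi(B,j)$. The element $\alpha_{[n]\setminus\{j\},j}$ is conjugation by $x_j$, which justifies our description of $\Hom(\PSO_n,\R)$. All McCool groups have finite classifying spaces (see \cite[Section~2.2]{EZ25}), and $\PSO_2$ is trivial.

For a tree $T$ on $[n]\cup\{0\}$, let $H(T)\le\PSA_n$ be generated by the $\alpha_{B,j}$, where $j\in[n]$ and $B$ is a branch at $j$ not containing $0$. As column sums vanish, $r_T(W)$ is the dimension of the image of $W$ in $\Hom(H(T),\R)$.

The following is the contractibility of the McCullough--Miller space \cite{MM96,CGJ05,Gri13}, in the form given in \cite[Section~4]{EZ25}.

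\begin{theorem}\label{thm:MM}
There is a finite family $\calH$ of free abelian subgroups of $\PSA_n$, each generated by Whitehead elements, with the following properties. The maximal members of $\calH$ are the groups $H(T)$, and the poset of all cosets $gH$ with $H\in\calH$ is contractible.
\end{theorem}

We also need the cohomology ring.

\begin{theorem}\cite{JMM06}\label{thm:JMM}
The ring $R=H^*(\PSA_n;\CC)$ is the quotient of the exterior algebra on the classes $a_{ij}$ dual to the $\alpha_{ij}$ by the relations
\[
a_{ij}a_{ji}=0,\qquad a_{kj}a_{ji}=(a_{kj}-a_{ij})a_{ki}\qquad(i,j,k\text{ distinct}).
\]
\end{theorem}

\subsection{Passing between the two kinds of McCool group}

\begin{lemma}\label{lem:reduction}
The following hold:
\begin{itemize}
\item[(a)] Suppose that $H^{r(W)}(\PSA_n;\CC_\chi)\ne0$ whenever $\chi$ lies in a cyclic subspace $W$ of $\Hom(\PSA_n,\R)$. Then Theorem~\ref{thm:main}(a) holds for both $\PSA_n$ and $\PSO_n$.
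\item[(b)] Theorem~\ref{thm:main}(b) for $\PSO_{n+1}$ implies Theorem~\ref{thm:main}(b) for $\PSA_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hypothesis applies to every multiple of $\chi$, so for $\PSA_n$ we can use Lemma~\ref{lem:vanishing}.

Pulling back a character from $\PSO_n$ to $\PSA_n$ adds a zero row and a zero column to its matrix. This preserves ranks of graded subspaces, because deleting the leaf $0$ from a tree then changes no non-zero branch sum. So it preserves cyclicity too. Now let $W$ be a cyclic subspace of rank $r$ for $\PSO_n$, and suppose $\chi\in W$ has $[\chi]\in\Sigma^r(\PSO_n;\Z)$. Take $s$ as in Lemma~\ref{lem:vanishing}. Pure symmetric automorphisms act trivially on $H_1(F_n)$, so each $H^q(F_n;\CC_{s\chi})$ is a sum of copies of $\CC_{s\chi}$. The spectral sequence of $1\to F_n\to\PSA_n\to\PSO_n\to1$ gives $H^r(\PSA_n;\CC_{s\chi})=0$, contrary to the hypothesis.

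(b) Give $F_{n+1}$ the basis $x_0,\dots,x_n$. Each element of $\PSO_{n+1}$ has a representative fixing $x_0$, unique up to conjugation by powers of $x_0$. Killing $x_0$ therefore defines a homomorphism $\rho\colon\PSO_{n+1}\to\PSA_n$. It is split by letting $\PSA_n$ fix $x_0$. The characters $\chi$ and $\chi\circ\rho$ have the same matrix, so Theorem~\ref{thm:criteria}(c) applies.
\end{proof}

\section{Characters outside the BNSR-invariants}\label{sec:outside}

Here we prove Theorem~\ref{thm:main}(a) by checking the hypothesis of Lemma~\ref{lem:reduction}(a). Throughout this section $G=\PSA_n$, and $W_\CC\le R^1=\Hom(G,\CC)$ is the complexification of $W\le V$.

\subsection{Twisted cohomology}

For $\psi\in R^1$, let $(R,\psi)$ be the cochain complex $R$ whose differential is multiplication by $\psi$.

\begin{proposition}\label{prop:model}
The following hold:
\begin{itemize}
\item[(a)] The restriction map $R\to\bigoplus_TH^*(H(T);\CC)$ is injective.
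\item[(b)] For $\chi\in V$ we have $H^*(G;\CC_\chi)\cong H^*(R,\chi)$.
\item[(c)] For $\psi\in R^1$, the dimension of $H^k(R,\psi)$ depends only on which Whitehead elements $\psi$ kills.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the action of $G$ on the flag complex of the coset poset in Theorem~\ref{thm:MM}. Orbits of $p$-simplices correspond to chains $H_0<\dots<H_p$ in $\calH$, and such a chain has stabilizer $H_0$. Since the complex is contractible, $H^*(G;\CC_\chi)$ is the total cohomology of the double complex
\begin{equation}\label{eq:double}
\bigoplus_{H_0<\dots<H_p}C^q(H_0;\CC_\chi).
\end{equation}
Here $C^*$ denotes homogeneous group cochains, and the horizontal differential $\delta$ is the simplicial coboundary combined with restriction. We compare this with the finite-dimensional spaces
\[
E^{p,q}=\bigoplus_{H_0<\dots<H_p}\Lambda^q\Hom(H_0,\CC).
\]
For $\psi\in R^1$, let $E(\psi)$ be the total complex with differential $\delta+(-1)^p\psi\wedge$.

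Let $\chi\in V$ and $H\in\calH$. View $\omega\in\Lambda^q\Hom(H,\CC)$ as a constant form on $H\otimes\R$, and send it to the cochain
\[
(h_0,\dots,h_q)\mapsto\int_{[h_0,\dots,h_q]}e^\chi\omega,
\]
where the integral is over the affine simplex. By Stokes' theorem this is a chain map
\[
(\Lambda^*\Hom(H,\CC),\chi\wedge)\to C^*(H;\CC_\chi),
\]
and it is natural in $H$. If $\chi|_H=0$, it is a quasi-isomorphism by de Rham's theorem for a torus. If $\chi|_H\ne0$, then $H$ acts non-trivially on $\CC_\chi$ because $\chi$ is real, and both sides are acyclic. So $E(\chi)$ is quasi-isomorphic to the total complex of \eqref{eq:double}.

Taking $\chi=0$ gives
\[
R^k\cong\bigoplus_{p+q=k}H^p(E^{*,q},\delta).
\]
A product of $k$ characters is represented by the same integral formula on the abelianization of $G$. Under this isomorphism it therefore corresponds to its family of restrictions, which lies in $E^{0,k}$. Such products span $R^k$ by Theorem~\ref{thm:JMM}. It follows that the sequence
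\[
0\to R^q\to E^{0,q}\to E^{1,q}\to\cdots
\]
is exact for every $q$. This proves (a), as every member of $\calH$ lies in some $H(T)$. It also shows that $(R,\psi)\to E(\psi)$ is a quasi-isomorphism for every $\psi\in R^1$, which proves (b).

For (c), let $E'\subseteq E(\psi)$ be the sum of the terms with $\psi|_{H_0}=0$. If $\psi$ is non-zero on the least member of a chain, it is non-zero on every member, so $E'$ is a subcomplex. The quotient has acyclic columns. Hence $H^*(R,\psi)\cong H^*(E')$. The differential of $E'$ is just $\delta$, so $E'$ depends only on which members of $\calH$ are killed by $\psi$. These groups are generated by Whitehead elements.
\end{proof}

\begin{corollary}\label{cor:products}
If $W$ is graded, then any product of $r(W)+1$ elements of $W_\CC$ is zero in $R$.
\end{corollary}

\begin{proof}
The factors become linearly dependent on each $H(T)$. Now use Proposition~\ref{prop:model}(a).
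\end{proof}

\subsection{Logarithmic forms}

Let $Z\subseteq\CC^n$ be the set of points with distinct coordinates, and put $\omega_{ij}=\omega_{ji}=d\log(z_i-z_j)$. These forms satisfy Arnold's identity \cite{Arn69}
\[
\omega_{ij}\wedge\omega_{jk}+\omega_{jk}\wedge\omega_{ki}+\omega_{ki}\wedge\omega_{ij}=0,
\]
so they satisfy the relations of Theorem~\ref{thm:JMM}. Hence $a_{ij}\mapsto\omega_{ij}$ defines an algebra homomorphism $\theta$ from $R$ to the holomorphic forms on $Z$. Write $\theta_z$ for $\theta$ followed by evaluation at $z\in Z$.

\begin{proposition}\label{prop:rank}
If $W$ is graded, then $\dim\theta_z(W_\CC)=r(W)$ for all $z$ in a non-empty Zariski open subset of $Z$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:products} gives $\dim\theta_z(W_\CC)\le r(W)$ for every $z$. For the other inequality it is enough to prove the following claim. If $\chi^1,\dots,\chi^s$ are each supported in a single column and are linearly independent on $H(T)$, then
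\[
\Omega=\theta(\chi^1)\wedge\dots\wedge\theta(\chi^s)
\]
is not identically zero.

We induct on $n$. For $n=1$ we have $s=0$ and there is nothing to prove. For $n\ge2$, choose a leaf $i\ne0$ of $T$, with neighbor $j$. Then $j\ne0$, since $0$ is a leaf and $T$ has at least three vertices. Characters in $V_i$ vanish on $H(T)$, so no $\chi^k$ lies in $V_i$. After an invertible linear change among those $\chi^k$ that lie in $V_j$, and a reordering, we may assume $\chi^k_{ij}=0$ for all $k\ge2$.

For each $k$ with $\chi^k_{ij}=0$, let $\bar\chi^k$ be obtained from $\chi^k$ by adding row $i$ to row $j$ and deleting the index $i$. This is a character of $\PSA_{n-1}$ supported in one column. The form $\theta(\chi^k)$ has no pole along the hyperplane $z_i=z_j$, and its restriction there is $\theta(\bar\chi^k)$.

At a vertex other than $i$ and $j$, the vertices $i$ and $j$ lie in the same branch of $T$. At $j$, the branch $\{i\}$ has sum $0$ for the characters under consideration. So deleting $i$ loses no non-zero branch sum, and the $\bar\chi^k$ are linearly independent on $H(T-i)$. By induction, the wedge product $\bar\Omega$ of the $\theta(\bar\chi^k)$ is non-zero. If all the $\chi^k_{ij}$ vanish, then $\Omega$ restricts to $\bar\Omega$ on $z_i=z_j$. Otherwise $\Omega$ has residue $\chi^1_{ij}\bar\Omega\ne0$ along this hyperplane. Either way $\Omega\ne0$.
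\end{proof}

\begin{remark}\label{rmk:matroid}
Fix $\chi\in V$. Call $J\subseteq[n]$ \emph{independent} if there is a tree on $N$ in which every $j\in J$ has a branch $B$ with $\chi(B,j)\ne0$. By Proposition~\ref{prop:rank}, these are the independent sets of a matroid. The span of the columns of $\chi$ has the same rank as this matroid, and is cyclic exactly when the matroid has no coloop. This is the source of the word ``cyclic''.
\end{remark}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $W$ be cyclic of rank $r$. Call a Whitehead element $\alpha$ \emph{living} if some character in $W$ is non-zero on it. In that case $W^\alpha=\{\chi\in W\mid\chi(\alpha)=0\}$ is a hyperplane of $W$. It is graded, because $\chi(\alpha)$ depends on only one column of $\chi$. So $r(W^\alpha)=r$.

There are finitely many Whitehead elements. By Proposition~\ref{prop:rank} we can therefore fix $z\in Z$ such that $\theta_z(W_\CC)$ and all the $\theta_z(W^\alpha_\CC)$ have dimension $r$. Let $K$ be the kernel of $\theta_z$ on $W_\CC$. For each living $\alpha$ we have $W_\CC=W^\alpha_\CC+K$, so $K\not\subseteq W^\alpha_\CC$. Hence some $\psi\in K$ is non-zero on every living Whitehead element.

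Choose $\chi^1,\dots,\chi^r\in W$ with linearly independent images under $\theta_z$, and let $\eta=\chi^1\cdots\chi^r\in R^r$. By Corollary~\ref{cor:products} we have $\psi\eta=0$. The homomorphism $\theta_z$ kills $\psi R^{r-1}$ but does not kill $\eta$. Therefore $H^r(R,\psi)\ne0$.

By Proposition~\ref{prop:model}(c), the same holds for every element of $W_\CC$ outside the hyperplanes $W^\alpha_\CC$. The dimension of cohomology is upper semicontinuous, so $H^r(R,\chi)\ne0$ for all $\chi\in W$. Proposition~\ref{prop:model}(b) and Lemma~\ref{lem:reduction}(a) finish the proof.
\end{proof}

\section{Characters inside the BNSR-invariants}\label{sec:inside}

Now we turn to Theorem~\ref{thm:main}(b). By Lemma~\ref{lem:reduction}(b) and symmetry, we may take $G=\PSO_n$ and $j=n$. Write $x=x_n$.

\subsection{The poset of splittings over $\langle x\rangle$}

In this section a \emph{basis} is a basis $y=(y_1,\dots,y_n)$ of $F_n$ with each $y_i$ conjugate to $x_i$ and with $y_n=x$. For $B\subseteq[n-1]$, let $F_B(y)$ be the subgroup generated by $x$ and the $y_i$ with $i\in B$.

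\begin{definition}[Splitting, frame]
A \emph{splitting of type $\pi$}, where $\pi$ is a partition of $[n-1]$, is a family
\[
D(y,\pi)=(F_B(y))_{B\in\pi}
\]
for some basis $y$. Let $\calD$ be the set of all splittings. Put $D\le D'$ if $D'$ is obtained from $D$ by merging blocks and replacing the corresponding subgroups by the subgroup they generate. A \emph{frame} is a splitting whose blocks are all singletons.
\end{definition}

The frames are the minimal elements of $\calD$, and the splitting with one block is its maximum. The elements above a splitting with $k$ blocks form a copy of the lattice of partitions of a $k$-element set.

Let $\widetilde G$ be the stabilizer of $x$ in $\PSA_n$. It maps onto $G$, with central kernel generated by conjugation by $x$. It acts transitively on bases, and conjugation by $x$ preserves every $F_B(y)$. So $G$ acts on $\calD$, preserving types and transitively on the splittings of each type.

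\begin{lemma}\label{lem:stabilizer}
Let $P\le G$ be the stabilizer of a splitting of type $\pi$. Then $P$ is of type $\F_\infty$, and for each $B\in\pi$ the center of $P$ contains a conjugate of $\alpha_{B,n}$.
\end{lemma}

\begin{proof}
We may assume that the splitting comes from the standard basis, and we write $F_B$ for its subgroups. Let $\widetilde G_B$ be the group of pure symmetric automorphisms of $F_B$ fixing $x$. Elements of the free factor $F_B$ that are conjugate in $F_n$ are conjugate in $F_B$. So the stabilizer of the splitting in $\widetilde G$ is $\prod_{B\in\pi}\widetilde G_B$. Each $\widetilde G_B$ is a central extension of $\PSO_{|B|+1}$ by $\langle\alpha_{B,n}\rangle$. Hence $P$ is a central extension of $\prod_B\PSO_{|B|+1}$ by the finitely generated abelian group $\langle\alpha_{B,n}\mid B\in\pi\rangle$.
\end{proof}

\subsection{Shelling the poset}

Given a basis $y$, write $y_i=w_ix_iw_i^{-1}$, where $w_i$ is a reduced word not ending in $x_i^{\pm1}$. In particular $w_n$ is empty. The \emph{length} of $y$ is $\sum_i|w_i|$. A pair $(\ell,i)$ is a \emph{descent} of $y$ if $w_\ell x_\ell^{\varepsilon}$ is a prefix of $w_i$ for some $\varepsilon=\pm1$. This forces $i\ne\ell$ and $i\ne n$.

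If $w_i=w_\ell x_\ell^\varepsilon u$, then $y_\ell^{-\varepsilon}w_i=w_\ell u$. So replacing $y_i$ by $y_\ell^{-\varepsilon}y_iy_\ell^{\varepsilon}$ gives a strictly shorter basis. We call this \emph{reducing} the descent.

\begin{lemma}\label{lem:stallings}
Let $B\subseteq[n-1]$, and let $y,y'$ be bases with $F_B(y)=F_B(y')$. If neither basis has a descent with both indices in $B\cup\{n\}$, then $y_i=y_i'$ for all $i\in B$.
\end{lemma}

\begin{proof}
In the Cayley tree of $F_n$, take the subtree spanned by the $w_i$ with $i\in B\cup\{n\}$. For each such $i$, attach a loop labeled $x_i$ at $w_i$. The resulting graph, based at $1$, represents $F_B(y)$. A fold could only involve the loop $x_\ell$ at $w_\ell$ and a tree edge from $w_\ell$ to $w_\ell x_\ell^{\pm1}$, and such an edge would give a descent. Every leaf of the tree carries a loop. So the graph is the folded core graph of $F_B(y)$, which depends only on this subgroup \cite{Sta83}. It determines $w_i$, as the label of the embedded path from the base point to the unique loop labeled $x_i$.
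\end{proof}

Reducing a descent $(n,i)$ does not change the frame of a basis. Together with the case $|B|=1$ of Lemma~\ref{lem:stallings}, this shows that each frame comes from exactly one basis with no descent $(n,i)$. We define the length and the descents of the frame to be those of this basis. It is the shortest basis giving the frame.

\begin{lemma}\label{lem:exchange}
Let $A$ and $A'$ be distinct frames below $D\in\calD$, with $A'$ no longer than $A$. Then there are a frame $A''$ strictly shorter than $A$ and a splitting $E\le D$ covering both $A$ and $A''$.
\end{lemma}

\begin{proof}
Call a frame below $D$ \emph{reduced} if it has no descent with both indices in one block of $D$. By Lemma~\ref{lem:stallings}, at most one frame below $D$ is reduced.

Suppose that a frame $C\le D$ has a descent $(\ell,i)$ within a block of $D$. Let $E\le D$ be obtained from $C$ by merging $\ell$ and $i$. Reducing the descent does not change $\langle x,y_\ell,y_i\rangle$. So it yields a strictly shorter frame that is also covered by $E$.

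In particular, any shortest frame below $D$ is reduced. Thus there is a unique shortest frame below $D$, and it is the only reduced one. By hypothesis it is not $A$, so the previous paragraph applies to $C=A$.
\end{proof}

\begin{proposition}\label{prop:connected}
Let $1\le b\le n-2$. The subposet $\calD^{>b}$ of splittings with more than $b$ blocks is $(n-3-b)$-connected.
\end{proposition}

\begin{proof}
There are finitely many frames of each length, so we can list the frames as $A_1,A_2,\dots$ in order of non-decreasing length. Let $\calD_k$ consist of the splittings above one of $A_1,\dots,A_k$, together with a new minimum. This is a finite bounded graded poset with atoms $A_1,\dots,A_k$.

We claim that this list is a recursive atom ordering in the sense of Bj\"orner and Wachs \cite{BW83}. Two conditions must be checked:
\begin{enumerate}
\item For each $t$, the interval above $A_t$ has a recursive atom ordering that begins with the atoms covering some $A_s$ with $s<t$.
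\item If $s<t$ and $A_s,A_t<D$, then some $E\le D$ covers both $A_t$ and an atom $A_{s'}$ with $s'<t$.
\end{enumerate}
The interval in (1) is a partition lattice, and in such a lattice every ordering of the atoms is recursive \cite[Theorem~5.1]{BW83}. Condition (2) is Lemma~\ref{lem:exchange}.

Hence $\calD_k$ is shellable \cite[Theorem~3.2]{BW83}. Rank-selected subposets of shellable posets are shellable \cite[Theorem~4.1]{Bjo80}. So the flag complex of $\calD_k\cap\calD^{>b}$ is shellable and pure of dimension $n-2-b$, and is therefore $(n-3-b)$-connected. The poset $\calD^{>b}$ is the increasing union of these subposets.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $b=b_n(\chi)$ and $m=n-2-b$. We must show that $[\chi]\in\Sigma^m(G)$, and we may assume $m\ge1$. The flag complex of $\calD^{>b}$ is $(m-1)$-connected by Proposition~\ref{prop:connected}.

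A chain of splittings is determined by its least member and the types of the others. So $G$ acts cocompactly on this complex, and the stabilizer $P$ of a simplex is the stabilizer of its least member. The type of that member has more than $b$ blocks, so it is not zero-sum. Thus $\chi(\alpha_{B,n})\ne0$ for one of its blocks $B$. By Lemma~\ref{lem:stabilizer} and Theorem~\ref{thm:criteria}(a), $\chi|_P$ is non-zero and its class lies in $\Sigma^k(P)$ for every $k$. Now apply Theorem~\ref{thm:criteria}(b).
\end{proof}

\section{Exact computations}\label{sec:exact}

In this section we exhibit cyclic subspaces on which the two bounds meet. When $G=\PSO_n$, we apply $\theta_z$ after pulling characters back to $\PSA_n$. As seen in the proof of Lemma~\ref{lem:reduction}, this does not change ranks.

\subsection{Forgetful maps}

\begin{lemma}\label{lem:sums}
The following hold:
\begin{itemize}
\item[(a)] If $S\subseteq N$ and $|S|\ge3$, then $V_S$ is cyclic of rank $|S|-2$.
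\item[(b)] If $W$ and $W'$ are cyclic, then $W+W'$ is cyclic of rank at most $r(W)+r(W')$.
\end{itemize}
Hence $d(\chi)\le c(\chi)$ for every non-zero character $\chi$.
\end{lemma}

\begin{proof}
(a) Let $T$ be a tree on $N$, and let $T'$ be the smallest subtree containing $S$. At $j\in S$, exactly $\deg_{T'}(j)$ branches of $T$ meet $S$, and their sums add up to zero. So
\[
r_T(V_S)\le\sum_{j\in S}(\deg_{T'}(j)-1)\le|S|-2.
\]
The last step holds because $\sum_{v\in T'}(\deg_{T'}(v)-2)=-2$ and all leaves of $T'$ lie in $S$.

For $j\in S\setminus\{0\}$, the star centered at $j$ shows that $V_S\cap V_j$ already has rank $|S|-2$. There are at least two such $j$. A graded hyperplane of $V_S$ differs from $V_S$ in only one column, so it contains one of these spaces.

(b) The bound on the rank is clear. Let $U$ be a graded hyperplane of $W+W'$. Then $U\cap W$ is either $W$ or a graded hyperplane of $W$, and likewise for $W'$. By Proposition~\ref{prop:rank}, for generic $z$ the space $\theta_z(U_\CC)$ contains both $\theta_z(W_\CC)$ and $\theta_z(W'_\CC)$. So $r(U)=r(W+W')$.

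The last statement now follows from Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Lagrange interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
(a) Let $L$ be the span of the $\lambda^j$. Put
\[
p(u)=\prod_{i\in I\setminus\{0\}}(u-z_i)^{\mu_i},\qquad
f_j=\frac{p(z_j)}{\prod_{k\in J\setminus\{j\}}(z_j-z_k)}\quad(j\in J).
\]
The functions $f_j$ have no zeros on $Z$, and $\theta(\lambda^j)=d\log f_j$. Since $\deg p\le m=|J|-1$, Lagrange's formula gives
\[
p(u)=\sum_{j\in J}f_j\prod_{k\in J\setminus\{j\}}(u-z_k).
\]
Comparing coefficients of $u^m$ shows that $\sum_jf_j$ is constant, equal to $0$ if $0\in I$ and to $1$ otherwise. Differentiating, we get
\[
\sum_{j\in J}f_j\,\theta(\lambda^j)=0.
\]
So at every $z\in Z$, each $\theta_z(\lambda^j)$ lies in the span of the others. The graded hyperplanes of $L$ are obtained by omitting one $\lambda^j$. By Proposition~\ref{prop:rank}, $L$ is cyclic of rank at most $m$, and Theorem~\ref{thm:main}(a) gives $d(\chi)\le m$.

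Now choose $j$ with $t_j\ne0$. No non-empty subset of $J\setminus\{j\}$ has sum zero in column $j$, so every block of a zero-sum partition meets $N\setminus J$. Hence $b_j(\chi)\le|N|-m-1$, and Theorem~\ref{thm:main}(b) gives $d(\chi)\ge m$.

(b) Let $U=I\cup J$, so that $|U|-2=m+|I|-1$. Since $\chi\in V_U$, we have $c(\chi)\le|U|-2$.

For the other inequality, call $|S|-2$ the \emph{cost} of $S$, and take a family of sets realizing $c(\chi)$. Two members sharing at least two elements can be replaced by their union without raising the total cost. So we may assume that distinct members share at most one element. Then each matrix entry of $\chi$ comes from at most one summand. For each $j\in J$ it follows that:
\begin{itemize}
\item[(i)] every element of $U\setminus\{j\}$ lies together with $j$ in exactly one member;
\item[(ii)] $\chi(S\setminus\{j\},j)=0$ for every member $S$ containing $j$.
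\end{itemize}
The entries of column $j$ have one sign on $I$ and the opposite sign on $J\setminus\{j\}$. So by (ii), a member containing $j$ and another element of $U$ meets both $I$ and $J\setminus\{j\}$.

Fix $j\in J$, and let $S_1,\dots,S_q$ be the members containing $j$ and another element of $U$. By (i), their total cost is at least $|U|-1-q$. Also, $U\setminus S_1$ has at least $2(q-1)$ elements.

Choose $j'\in(S_1\cap J)\setminus\{j\}$, and consider the members other than $S_1$ that contain $j'$ and another element of $U$. None of them contains $j$, so none is among the $S_k$. By (i) they cover $U\setminus S_1$. Each contains some number $u\ge2$ of elements of $U\setminus\{j'\}$, and so costs at least $u-1\ge u/2$. Their total cost is therefore at least $q-1$. Altogether $c(\chi)\ge|U|-2$.

For the final statement of the theorem, take $|I|=2$, with weights $1$ and $m-1$.
\end{proof}

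\begin{example}
The smallest new case is $G=\PSO_5$, with $J=\{1,2,3\}$ and $I=\{4,5\}$. The characters are
\[
\begin{pmatrix}
0&-t_2&-t_3&0&0\\
-t_1&0&-t_3&0&0\\
-t_1&-t_2&0&0&0\\
t_1&t_2&t_3&0&0\\
t_1&t_2&t_3&0&0
\end{pmatrix},
\]
and they form a $2$-sphere in $\Sigma^1(G)\setminus\Sigma^2(G)$. The drop in rank can be seen directly. Up to relabeling, the only tree in which none of $1,2,3$ is a leaf is the path $4,1,2,3,5$, and in this path both branches at $2$ have sum zero.
\end{example}

\subsection{Single columns}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
(a) Take a zero-sum partition $\pi$ of $N\setminus\{j\}$ with $b_j(\chi)$ blocks. Its singleton blocks carry zero entries, so $\chi$ lies in the sum of the spaces $V_{B\cup\{j\}}$ with $B\in\pi$ and $|B|\ge2$. Lemma~\ref{lem:sums} gives
\[
d(\chi)\le\sum_{B\in\pi}(|B|-1)=|N|-1-b_j(\chi).
\]
The reverse inequality is Theorem~\ref{thm:main}(b).

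(b) An instance of the problem \textsc{3-Partition} consists of positive integers $a_1,\dots,a_{3k}$ and $s$, with $s/4<a_i<s/2$ and $\sum_ia_i=ks$. It asks whether the $a_i$ can be divided into $k$ groups, each with sum $s$. This problem is NP-complete even with unary input \cite{GJ79}.

Given an instance, let $G$ be $\PSO_{4k+1}$ or $\PSA_{4k}$, so that $|N|=4k+1$. Let $\chi\in V_1$ have as its off-diagonal entries in column $1$ the numbers $a_1,\dots,a_{3k}$ and $k$ copies of $-s$. Every block of a zero-sum partition contains a copy of $-s$. So $b_1(\chi)\le k$, with equality exactly when the instance has a solution. By (a) we have $d(\pm\chi)=4k-b_1(\chi)$. By Theorem~\ref{thm:finiteness}, $\ker\chi$ is of type $\F_{3k}$ if and only if the instance has no solution.
\end{proof}

The lower bound in Theorem~\ref{thm:main} sees one column at a time, while the upper bound sees how the columns interact. We end by asking whether the rank gives a lower bound as well.

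\begin{question}\label{q:lefschetz}
Let $W$ be a non-zero graded subspace. Is $d(\chi)\ge r(W)$ for every $\chi\in W$ that kills only those Whitehead elements killed by all of $W$?
\end{question}

The answer is yes when $W\le V_j$. Indeed, a zero-sum partition for $\chi$ is then zero-sum for all of $W$, so $\dim W\le|N|-1-b_j(\chi)$ and Theorem~\ref{thm:main}(b) applies. It is also yes for the subspaces in Theorem~\ref{thm:interpolation}. A positive answer in general would show that Theorem~\ref{thm:main}(a) is sharp at the generic point of every cyclic subspace.

\end{document}
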